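\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQQ}{\mathrm{Q}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\QNG}{\QQQ(N)^{G}}
\newcommand{\WGN}{\mathrm{W}(G,N)}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}

\title[Bi-Lipschitz comparison of mixed scl]{Bi-Lipschitz comparison of stable mixed commutator length: a short proof by extending quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
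Let $N$ be a normal subgroup of a group $G$. Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that $\mathrm{scl}_G$ and $\mathrm{scl}_{G,N}$ are bi-Lipschitz equivalent on $[G,N]$ exactly when the space $\mathrm{W}(G,N)$ of non-extendable invariant quasimorphisms vanishes. We give a short proof of both implications, starting from the definitions. Both come from one extension theorem for quasimorphisms, obtained by running the Hahn--Banach argument on a group of sequences. No form of Bavard duality is assumed, and no chains, surfaces or Banach spaces appear.
\end{abstract}

\maketitle

\section{Introduction: the bi-Lipschitz comparison theorem}

\subsection{Main result: comparison for an arbitrary pair}
The subject of this paper is the comparison between stable commutator length and its mixed version. Let $N$ be a normal subgroup of a group $G$. The elements $[g,x]=gxg^{-1}x^{-1}$ with $g\in G$ and $x\in N$ are called \emph{simple $(G,N)$-commutators}, and they generate a subgroup $[G,N]$ of $N$.

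\begin{definition}[mixed scl]
For $y\in[G,N]$, let $\cl_{G,N}(y)$ be the least number of simple $(G,N)$-commutators whose product is $y$, and put
\[
\scl_{G,N}(y)=\lim_{k\to\infty}\frac{\cl_{G,N}(y^k)}{k}.
\]
When $N=G$, these functions are written $\cl_G$ and $\scl_G$.
\end{definition}

Clearly $\scl_G\leq\scl_{G,N}$ on $[G,N]$. The first main theorem of Kawasaki, Kimura, Maruyama, Matsushita and Mimura in \cite{PartI} says when this inequality can be reversed up to a constant. The answer involves the space $\WGN$ of Definition~\ref{defn=W} below.

\begin{mthm}[bi-Lipschitz comparison, \cite{PartI}]\label{mthm=biLip}
For every group $G$ and every normal subgroup $N$ of $G$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $C\geq 1$ such that $\scl_{G,N}(y)\leq C\scl_G(y)$ for all $y\in[G,N]$.
\item $\WGN=0$.
\end{enumerate}
\end{mthm}

Our purpose is to give a short and self-contained proof of Theorem~\ref{mthm=biLip}. The references serve only for attribution: no result from them is used. We do not treat the results of \cite{PartI} and its sequel \cite{PartII} on coarse kernels.

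\subsection{Invariant quasimorphisms and their extension}\label{subsec=W}
The \emph{defect} of a real function $\psi$ on a group $H$ is
\[
D(\psi)=\sup_{x,y\in H}|\psi(xy)-\psi(x)-\psi(y)|.
\]
We call $\psi$ a \emph{homogeneous quasimorphism} if $D(\psi)<\infty$ and $\psi(x^n)=n\psi(x)$ for all $x\in H$ and $n\in\ZZ$. Such functions form a real vector space $\QQQ(H)$. Let $\QNG$ consist of those $\mu\in\QQQ(N)$ with $\mu(gxg^{-1})=\mu(x)$ for all $g\in G$ and $x\in N$, and let $\HHH^1(N)^G$ be the subspace of homomorphisms in $\QNG$.

For $\phi\in\QQQ(G)$, $g,x\in G$ and $k\geq1$ we have
\[
k\,|\phi(gxg^{-1})-\phi(x)|=|\phi(gx^kg^{-1})-\phi(x^k)|\leq 2D(\phi).
\]
Hence $\QQQ(G)=\QQQ(G)^G$, and restriction to $N$ defines a map $i^*\colon\QQQ(G)\to\QNG$.

\begin{definition}[\cite{Space}]\label{defn=W}
$\WGN=\QNG/\bigl(\HHH^1(N)^G+i^*\QQQ(G)\bigr)$.
\end{definition}

We derive Theorem~\ref{mthm=biLip} from the following statement.

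\begin{mthm}[extension theorem]\label{mthm=ext}
Let $N$ be a normal subgroup of a group $G$, let $H$ be any subgroup of $N$, and let $C>0$. Suppose that $\psi\in\QQQ(H)$ satisfies
\begin{equation}\label{eq=dominated}
|\psi(h)|\leq C\cl_{G,N}(h)\quad\text{for all }h\in H\cap[G,N].
\end{equation}
Then $\psi$ extends to some $\mu\in\QNG$ with $D(\mu)\leq C/2$.
\end{mthm}

Condition \eqref{eq=dominated} is also necessary for such an extension, by Lemma~\ref{lem=qm}~(1).

\subsection{Relation to earlier work}
\begin{enumerate}[label=(\arabic*)]
\item That (ii) implies (i) was first shown in \cite[Theorem~2.1]{Space}. That proof relies on the mixed Bavard duality theorem of Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM}, which generalizes \cite{Bavard} and was established through a description of $\cl_{G,N}$ by surfaces.

\item That (i) implies (ii) is due to \cite{PartI}. The proof there starts from the generalized mixed Bavard duality theorem \cite{Generalized} and refines it, so that $\QNG/\HHH^1(N)^G$ becomes the dual of a normed space of $1$-chains. It then completes this space, applies the closed range theorem, distinguishes the cases of closed and non-closed range, and returns to $[G,N]$ by approximation.

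\item The method closest to ours comes from the work of Calegari and Zhuang \cite{CZ} on asymptotic cones, as developed by Kawasaki \cite{Kawasaki} and by Kawasaki and Kimura \cite[Section~2]{KK}. In \cite{KK}, a normed space is built from formal products of powers of elements of $[G,N]$, and its bounded functionals are shown to give invariant quasimorphisms on $[G,N]$. This proves mixed Bavard duality when $N=[G,N]$. The passage from a functional to a quasimorphism, which is the last paragraph of our proof of Theorem~\ref{mthm=ext}, is taken from that argument.

We add two points. First, a quasimorphism given on a subgroup \emph{prescribes} the functional on sequences in that subgroup, so that the construction yields an extension theorem. Secondly, we allow infinite lengths, so that the extension is defined on all of $N$.

\item Extension criteria of other kinds are given in \cite{Tao}, \cite[Section~2]{PartI} and \cite{PartII}.
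\end{enumerate}

\subsection{Strategy of the proof}
Replace an element $x$ by the sequence $(x^k)_k$, and measure the $k$-th term of a sequence at scale $1/k$. At this scale a single commutator has length zero and a quasimorphism is a homomorphism. Theorem~\ref{mthm=ext} thereby becomes the problem of extending a homomorphism dominated by a seminorm, and the Hahn--Banach argument solves it.

Under (i), every $\mu\in\QNG$ is dominated on $[G,N]$ by a multiple of $\cl_G$. Theorem~\ref{mthm=ext} extends $\mu|_{[G,N]}$ to $G$, and this gives (ii) directly. If (i) fails, Theorem~\ref{mthm=ext} for cyclic subgroups supplies quasimorphisms that are harder and harder to extend, and a weighted sum of them contradicts (ii).

\subsection*{Organization of the paper}
Section~\ref{sec=prelim} contains three classical lemmas, with proofs. We prove Theorem~\ref{mthm=ext} in Section~\ref{sec=ext} and Theorem~\ref{mthm=biLip} in Section~\ref{sec=main}. Section~\ref{sec=app} records two by-products.

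\subsection*{Notation and conventions}
Throughout, $N$ is a normal subgroup of $G$, and $\NN=\{1,2,\ldots\}$. We put $\cl_{G,N}=\infty$ on $N\setminus[G,N]$. The set of simple $(G,N)$-commutators is closed under conjugation by $G$, and under inversion because $[g,x]^{-1}=[g^{-1},gxg^{-1}]$. Thus $\cl_{G,N}\colon N\to[0,\infty]$ is subadditive and invariant under conjugation and inversion. In particular, $\scl_{G,N}(y)\leq\cl_{G,N}(y)$ and $\scl_{G,N}(y^n)=|n|\scl_{G,N}(y)$ for $y\in[G,N]$ and $n\in\ZZ$.

\section{Preliminaries}\label{sec=prelim}

\subsection{Commutators and quasimorphisms}
The two lemmas of this subsection are well known; compare \cite{Bavard}, \cite[Chapter~2]{Calegari} and \cite[Section~2]{KK}.

\begin{lemma}\label{lem=powers}
For $x,y\in N$ and every integer $k\geq0$, we have
\[
\cl_{G,N}\bigl((xy)^ky^{-k}x^{-k}\bigr)\leq k/2.
\]
\end{lemma}

\begin{proof}
In terms of the bi-invariant distance $d(u,v)=\cl_{G,N}(uv^{-1})$ on $N$, the claim is $d((xy)^k,x^ky^k)\leq k/2$. This is trivial for $k=0,1$. If it holds for $k$, then $(xy)^{k+2}=xy\,(xy)^k\,xy$ lies within distance $k/2$ of $x(abc)y$, where $a=y$, $b=x^ky^k$ and $c=x$. By the identity $abc=[ab,cb]\,cba$, the latter element lies within distance $1$ of $x(cba)y=x^{k+2}y^{k+2}$. So the claim holds for $k+2$.
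\end{proof}

\begin{lemma}\label{lem=qm}
Let $\mu\in\QNG$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For all $y\in[G,N]$, we have $|\mu(y)|\leq2D(\mu)\scl_{G,N}(y)$.
\item The map $\mu$ is a homomorphism if and only if it vanishes on $[G,N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\mu(gxg^{-1})+\mu(x^{-1})=0$, we have $|\mu([g,x])|\leq D(\mu)$ for $g\in G$ and $x\in N$. Hence $|\mu|\leq2D(\mu)\cl_{G,N}$ on $[G,N]$. Evaluate at $y^k$, divide by $k$ and let $k\to\infty$.

(2) If $D(\mu)=0$, then $\mu$ vanishes on $[G,N]$ by (1). Conversely, suppose that $\mu$ vanishes on $[G,N]$, and let $x,y\in N$. Then $\mu((xy)^ky^{-k}x^{-k})=0$ by Lemma~\ref{lem=powers}. So $k\,|\mu(xy)-\mu(y)-\mu(x)|\leq2D(\mu)$ for all $k\in\NN$, and $\mu$ is a homomorphism.
\end{proof}

Applying Lemma~\ref{lem=qm}~(2) to $\mu-\phi|_N$, we see that $\WGN=0$ if and only if
\begin{equation}\label{eq=star}
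\text{every $\mu\in\QNG$ agrees on $[G,N]$ with some $\phi\in\QQQ(G)$.}
\end{equation}

\subsection{The Hahn--Banach theorem for groups}
Versions of the Hahn--Banach theorem for groups are classical; see for instance \cite{Badora}. We repeat the usual proof to show that torsion and infinite values do no harm.

\begin{lemma}\label{lem=HB}
Let $S$ be a group, and let $p\colon S\to[0,\infty]$ satisfy
\[
p(st)\leq p(s)+p(t),\qquad p(s^{-1})=p(s),\qquad p([s,t])=0
\]
for all $s,t\in S$. Let $T$ be a subgroup of $S$ and $f\colon T\to\RR$ a homomorphism with $|f|\leq p$ on $T$. Then $f$ extends to a homomorphism $F\colon S\to\RR$ with $|F|\leq p$.
\end{lemma}

\begin{proof}
The function $p$ vanishes on $[S,S]$. Hence $p$ is constant on the cosets of $[S,S]$, and $f$ vanishes on $T\cap[S,S]$. Passing to $S/[S,S]$, we may assume that $S$ is abelian, and we write it additively. By Zorn's lemma, it suffices to extend $f$ to $T+\ZZ s$ for one $s\in S$, keeping the bound.

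For $t,t'\in T$ and $m,n\in\NN$ we have
\[
nf(t)+mf(t')\leq p(nt+mt')\leq n\,p(t-ms)+m\,p(t'+ns),
\]
and therefore
\[
a:=\sup_{t,m}\frac{f(t)-p(t-ms)}{m}\ \leq\ \inf_{t',n}\frac{p(t'+ns)-f(t')}{n}=:b.
\]
By the symmetry of $p$, we have $a=-\infty$ if and only if $b=\infty$. So there is a real number $r$ with $a\leq r\leq b$. Then $f(t)+nr\leq p(t+ns)$ for all $t\in T$ and $n\in\ZZ$, and changing the signs of $t$ and $n$ gives $|f(t)+nr|\leq p(t+ns)$. In particular, $f(t)+nr=0$ whenever $t+ns=0$. Thus $t+ns\mapsto f(t)+nr$ is well defined, and it is the required extension.
\end{proof}

\section{The extension theorem}\label{sec=ext}

\begin{proof}[Proof of Theorem~\ref{mthm=ext}]
Let $S=N^{\NN}$ be the group of all sequences $s=(s_k)_{k\in\NN}$ in $N$, with termwise multiplication. Put
\[
p(s)=C\limsup_{k\to\infty}\frac{\cl_{G,N}(s_k)}{k}\in[0,\infty].
\]
This function is subadditive and symmetric, and it vanishes on every sequence of simple $(G,N)$-commutators. Hence it satisfies the hypotheses of Lemma~\ref{lem=HB}.

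Let $T$ be the set of those $t\in H^{\NN}$ for which the limit
\[
f(t)=\lim_{k\to\infty}\frac{\psi(t_k)}{k}
\]
exists in $\RR$. Since $D(\psi)/k\to0$ and $\psi(h^{-1})=-\psi(h)$, the set $T$ is a subgroup of $S$ and $f$ is a homomorphism. By \eqref{eq=dominated}, we have $|f|\leq p$ on $T$. Lemma~\ref{lem=HB} extends $f$ to a homomorphism $F\colon S\to\RR$ with $|F|\leq p$.

For $x\in N$, define
\[
\mu(x)=F\bigl((x^k)_k\bigr).
\]
If $h\in H$, then $\psi(h^k)/k=\psi(h)$ for all $k$, so $\mu(h)=\psi(h)$. The sequence $(x^{nk})_k$ is the $n$-th power of $(x^k)_k$, so $\mu(x^n)=n\mu(x)$ for $n\in\ZZ$. Finally, for $g\in G$ and $x,y\in N$, the bound $|F|\leq p$ and Lemma~\ref{lem=powers} give
\begin{align*}
|\mu(gxg^{-1})-\mu(x)|&\leq p\bigl(([g,x^k])_k\bigr)=0,\\
|\mu(xy)-\mu(y)-\mu(x)|&\leq p\bigl(((xy)^ky^{-k}x^{-k})_k\bigr)\leq C/2.
\end{align*}
Thus $\mu\in\QNG$ and $D(\mu)\leq C/2$.
\end{proof}

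For cyclic $H$ we obtain extremal quasimorphisms; compare \cite[Section~6]{PartI}.

\begin{corollary}\label{cor=extremal}
For every $y\in[G,N]$ there is $\mu\in\QNG$ with $D(\mu)\leq1/2$ and $\mu(y)=\scl_{G,N}(y)$.
\end{corollary}

\begin{proof}
If $\scl_{G,N}(y)=0$, take $\mu=0$. Otherwise $y$ has infinite order, and $\psi(y^n)=n\scl_{G,N}(y)$ defines a homomorphism on $H=\langle y\rangle$. Since $|\psi(y^n)|=\scl_{G,N}(y^n)\leq\cl_{G,N}(y^n)$, Theorem~\ref{mthm=ext} applies with $C=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec=main}

We use condition (ii) of Theorem~\ref{mthm=biLip} in the form \eqref{eq=star}. The choice of signs and weights in the second half of the proof is the gliding hump device, familiar from elementary proofs of the uniform boundedness principle; compare \cite{Sokal}.

\begin{proof}[Proof of Theorem~\ref{mthm=biLip}]
Assume (i), and let $\mu\in\QNG$. If $D(\mu)=0$, then $\mu$ agrees with $\phi=0$ on $[G,N]$, so suppose that $D(\mu)>0$. By Lemma~\ref{lem=qm}~(1) and (i),
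\[
|\mu(y)|\leq2D(\mu)\scl_{G,N}(y)\leq2CD(\mu)\cl_G(y)\quad\text{for all }y\in[G,N].
\]
Apply Theorem~\ref{mthm=ext} to the pair $(G,G)$, the subgroup $H=[G,N]$ and $\psi=\mu|_H$. We obtain $\phi\in\QQQ(G)$ that agrees with $\mu$ on $[G,N]$ and has $D(\phi)\leq CD(\mu)$. This proves (ii).

Conversely, assume (ii), and suppose that (i) fails. For each $n\in\NN$, choose $y_n\in[G,N]$ with
\[
a_n:=\scl_{G,N}(y_n)>4^n\scl_G(y_n).
\]
Corollary~\ref{cor=extremal} gives $\mu_n\in\QNG$ with $D(\mu_n)\leq1/2$ and $\mu_n(y_n)=a_n$. By Lemma~\ref{lem=qm}~(1), we have $|\mu_n|\leq\scl_{G,N}$ on $[G,N]$. Choose signs $\varepsilon_n\in\{\pm1\}$ inductively so that $\varepsilon_n\sum_{j<n}\varepsilon_j3^{-j}\mu_j(y_n)\geq0$, and put
\[
\psi(y)=\sum_{j=1}^{\infty}\varepsilon_j3^{-j}\mu_j(y)\quad\text{for }y\in[G,N].
\]
The series converges absolutely, and $\psi$ is a homogeneous quasimorphism on $[G,N]$ with $D(\psi)\leq1/4$ and $|\psi|\leq\frac12\cl_{G,N}$. By Theorem~\ref{mthm=ext}, it extends to an element of $\QNG$. By (ii), it is therefore the restriction of some $\phi\in\QQQ(G)$.

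On the one hand, the choice of $\varepsilon_n$ gives
\[
|\phi(y_n)|\geq\varepsilon_n\psi(y_n)\geq3^{-n}a_n-\sum_{j>n}3^{-j}a_n=\tfrac12\,3^{-n}a_n.
\]
On the other hand, Lemma~\ref{lem=qm}~(1) for the pair $(G,G)$ gives
\[
|\phi(y_n)|\leq2D(\phi)\scl_G(y_n)\leq2D(\phi)\,4^{-n}a_n.
\]
Since $a_n>0$, it follows that $4D(\phi)\geq(4/3)^n$ for every $n$. This is a contradiction, so (i) holds.
\end{proof}

\section{Applications}\label{sec=app}

\subsection{Mixed Bavard duality}
The duality that served as an input to the earlier proofs is a by-product of ours. Indeed, Lemma~\ref{lem=qm}~(1) and Corollary~\ref{cor=extremal} are the two inequalities in the following formula.

\begin{corollary}[mixed Bavard duality, \cite{KKMM}]
For every $y\in[G,N]$,
\[
\scl_{G,N}(y)=\sup_{\mu\in\QNG\setminus\HHH^1(N)^G}\frac{|\mu(y)|}{2D(\mu)},
\]
where an empty supremum is read as $0$.
\end{corollary}

\subsection{The optimal constant}
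The proof of Theorem~\ref{mthm=biLip} also identifies the best constant in (i).

\begin{corollary}
For each $C\geq1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\scl_{G,N}\leq C\scl_G$ on $[G,N]$.
\item For every $\mu\in\QNG$ there is $\phi\in\QQQ(G)$ with $\mu-\phi|_N\in\HHH^1(N)^G$ and $D(\phi)\leq CD(\mu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first paragraph of the proof of Theorem~\ref{mthm=biLip}, together with Lemma~\ref{lem=qm}~(2), shows that (a) implies (b). Assume (b), and let $y\in[G,N]$. Take $\mu$ as in Corollary~\ref{cor=extremal} and then $\phi$ as in (b). By Lemma~\ref{lem=qm},
\[
\scl_{G,N}(y)=\mu(y)=\phi(y)\leq2D(\phi)\scl_G(y)\leq C\scl_G(y).\qedhere
\]
\end{proof}

\end{document}
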